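\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bchi}{\boldsymbol{\chi}}
\begin{document}

\title{Exact laws for information transfer and complexity \\ at the onset of collective behavior in chaotic dynamical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much information the mean field of $N$ globally coupled chaotic maps transfers to one element, when the variables are observed in bins of width $\delta$. For a general class of local maps, we prove that the information transfer and the mutual information add up to the entropy of the mean field, within a bound independent of $N$ and $\delta$, and we find the exact limit for fine bins. We then construct a network of robustly chaotic maps, with the usual diffusive coupling $\eps$, that is solvable for every finite $N$. Its mean field passes from a fixed point to period two at a coupling $\eps_c$. In the stationary state the information transfer equals $\log(1+w/\delta)+O(1)$, with $w=(N|\eps-\eps_c|+\sqrt N)^{-1/2}$. For fine bins it therefore has a peak of height $\frac14\log N$ at the onset of collective behavior. We obtain the scaling function of this peak and prove that it has a single maximum, located on the ordered side. The statistical complexity rises at the onset for coarse bins, but has a dip there for fine bins.
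\end{abstract}

\maketitle

\section{Introduction}
Large systems of interacting nonlinear elements often display an order that none of the elements has alone. Globally coupled chaotic maps are among the simplest systems of this kind (Kaneko, 1990). They can synchronize on a single chaotic orbit. They can also show nontrivial collective behavior, in which averages evolve regularly while each element stays chaotic (Chat\'e and Manneville, 1992).

Information measures have been proposed for detecting these states. Following Cisneros et al. (2002), Escalona-Mor\'an et al. (2010) simulated a network of singular maps. They observed that the information transfer from the mean field to an element is larger near the onset of a collective state than inside it, and that the statistical complexity is largest for nontrivial collective behavior. Related numerical results exist for other coupled maps (Walker et al., 2012; Paredes et al., 2013) and for the kinetic Ising model (Barnett et al., 2013). Other measures of information flow have been analyzed at bifurcations of low-dimensional systems (Matsumoto and Sasa, 2026; Vannitsem et al., 2026). To our knowledge, the peak has not been proved for a deterministic network, and its dependence on size and resolution is unknown.

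There are two obstacles. Without binning, the transfer in a deterministic system is typically zero or infinite (Bian and Bollt, 2025), so the bin width must be kept in the analysis. One also needs the stationary state of a finite network at a bifurcation. The Gaussian fluctuation theorem of Cheng (2026) concerns finite times and weak coupling. Bardet et al. (2009) proved a bifurcation in the infinite-size limit for maps coupled through a parameter. Other exact transitions rest on maps or couplings designed to imitate spin systems (Just, 1998; Gielis and MacKay, 2000; Bardet and Keller, 2006).

In this paper we ask three questions. What does the top-down transfer measure? How high and how wide is its peak? On which side of the transition is the maximum? To answer the last two we also design the local map, but we keep the diffusive coupling and vary only its strength. The design uses the idea behind the quantization theorem of Widrow (1956), that a band-limited density has an exactly uniform rounding error. The critical fluctuations that we find follow the quartic law known for mean-field models and noisy period doubling (Ellis and Newman, 1978; Dawson, 1983; Noble et al., 2017). A logarithmic divergence of an equilibrium mutual information at a mean-field critical point was found by Wilms et al. (2012).

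In Section II we prove relations that hold for general local maps (Theorem~\ref{t1}), construct the solvable network (Theorem~\ref{t2}), and derive its information measures across the transition (Theorem~\ref{t3}). The Conclusions discuss the results and their limits.

\section{Characterization of the information flow in a network of coupled chaotic maps}
We consider $N\ge2$ maps with coupling strength $0<\eps<1$,
\begin{equation}\label{net}
x^i_{t+1}=(1-\eps)f(x^i_t)+\eps S_t .
\end{equation}
We write $x=x^1_t$, $x'=x^1_{t+1}$ and $S=S_t$. A real number $y$ is observed through its bin $[y]=\lfloor y/\delta+1/2\rfloor$, with $0<\delta\le1$. Logarithms are natural. The symbols $H$, $h$, $I$ and $D$ denote entropy, differential entropy, mutual information and relative entropy (Cover and Thomas, 2006). We study four quantities.

1) The mean field $S_t=N^{-1}\sum_j f(x^j_t)$.

2) The statistical complexity $\mathcal C_\delta=H([S])\sum_k p_k^2$, where $p_k=\Pr([S]=k)$. This is the measure of L\'opez-Ruiz et al. (1995), with unit normalization and infinitely many bins.

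3) The information transfer $T_\delta=I([x'];[S]\mid[x])$ (Schreiber, 2000).

4) The mutual information $M_\delta=I([S];[x])$.

\subsection{Relations for general local maps}
Suppose that $f$ is $C^1$ outside a closed discrete set $\mathcal Z$, and that for some $C_0$ and $\gamma\ge1$,
\begin{equation}\label{hyp}
|f'(y)|\le C_0\,d(y)^{-\gamma},\qquad d(y)=\min\{1,\operatorname{dist}(y,\mathcal Z)\}.
\end{equation}
This includes the singular maps $b-|y|^z$, $0<|z|<1$, used by Escalona-Mor\'an et al. (2010). Define
\[
\Lambda=\E\log\frac{1+|f(x)|}{d(x)},\qquad \Psi(p,q)=h(U_0+pU_1+qU_2),
\]
where the $U_i$ are independent and uniform on $[-\frac12,\frac12]$. For $p,q\ge0$ we have $0\le\Psi\le\log(1+p+q)$. Integrating the trapezoidal density gives $\Psi(p,0)=p/2$ for $p\le1$, and $\Psi(p,0)=\log p+1/(2p)$ for $p\ge1$.

\begin{theorem}\label{t1}
Let the state of the network have any law for which $\Lambda$ and $\E\log(1+|x|+|S|)$ are finite.

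(a) With $C$ depending only on $C_0$ and $\gamma$,
\[
0\le H([S])-T_\delta-M_\delta\le C\,\big(1+\Lambda+\log(1/\eps)\big).
\]

(b) Suppose that $(1-\eps)f'$ is irrational Lebesgue-almost everywhere, and that $(x,S)$ has a density with $h(x)$ and $h(x,S)$ finite. Then
\begin{equation}\label{fine}
\lim_{\delta\to0}(T_\delta+\log\delta)=h(S\mid x)+\log\eps-\E\,\Psi\big((1-\eps)|f'(x)|,\eps\big).
\end{equation}

(c) Suppose that the state is synchronized, $x$ has a density, and $f'$ is irrational almost everywhere. Then $T_\delta\to\E\,\Psi(|f'(x)|,0)>0$ as $\delta\to0$.
\end{theorem}

\begin{proof}
Put $f_\delta(x)=f(\delta[x])$ if $\operatorname{dist}(\delta[x],\mathcal Z)\ge\delta$, and $f_\delta(x)=0$ otherwise. In the first case $d\ge d(x)/3$ throughout the bin. In the second, $d(x)\le3\delta/2$. Hence
\[
|f(x)-f_\delta(x)|\le\delta\,G(x),\qquad G=C(1+|f|)\,d^{-\gamma}.
\]
For an integer random variable $J$, comparison with the law proportional to $(1+|k|)^{-2}$ gives
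\begin{equation}\label{code}
H(J)\le1+2\,\E\log(1+|J|).
\end{equation}

(a) By the chain rule, $H([S])-T_\delta-M_\delta=H([S]\mid[x],[x'])$. By Eq.~(\ref{net}), the integer $J=[S]-[(\delta[x']-(1-\eps)f_\delta(x))/\eps]$ satisfies $|J|\le1+(1+G(x))/\eps$. The subtracted term depends only on $[x]$ and $[x']$, so Eq.~(\ref{code}) proves (a).

For (b) and (c) we first prove a limit formula. Let $F=rf$ with $0<r\le1$ and $F'$ irrational almost everywhere, let $0\le q\le1$, and let $(x,S)$ have a density. Then
\begin{equation}\label{round}
H\big([F(x)+qS]\,\big|\,[x],[S]\big)\longrightarrow\E\,\Psi(|F'(x)|,q).
\end{equation}
The left side is the conditional entropy of $J=[F(x)+qS]-[rf_\delta(x)+q\delta[S]]$, and $|J|\le2+G(x)$. Take a compact set $\mathcal K$ that avoids $\mathcal Z$ and the zeros of $f'$. Conditioning also on whether $x\in\mathcal K$ changes this entropy by at most the entropy of that event. By Eq.~(\ref{code}), the part $x\notin\mathcal K$ contributes at most $\E[1+2\log(3+G);\,x\notin\mathcal K]$. Both errors are small, uniformly in $\delta$, when $\mathcal K$ is large. So we may assume $x\in\mathcal K$.

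Now $J$ is bounded, and its conditional entropy is continuous in total variation, uniformly in $\delta$. We may therefore take the density to be continuous, with compact support and with $x$ near $\mathcal K$. With an error $o(1)$, we then replace the density by its average on each cell, and $F$ by its tangent at the center of each cell. In cell $(i,j)$ the entropy becomes
\[
e(p,\theta)=H(\lfloor\theta+pU_1+qU_2\rfloor),\qquad p=F'(i\delta),\quad \theta=F(i\delta)/\delta+qj+\tfrac12 .
\]
This function is continuous and has period one in $\theta$. Along a block of $n$ consecutive values of $i$, the weights are asymptotically constant and $\theta$ advances in steps $p+o(1)$. Let $\delta\to0$ and then $n\to\infty$. For irrational $p$, Weyl's equidistribution theorem shows that the block average tends to $\int_0^1e(p,\theta)\,d\theta$, uniformly in the starting phase. This integral is $\Psi(|p|,q)$, because $\Pr(\lfloor\theta+pU_1+qU_2\rfloor=k)$ is the density of $U_0+pU_1+qU_2$ at $k-\theta+\frac12$. Bounded convergence gives Eq.~(\ref{round}).

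(b) If $V\in\R^n$ has a density, $h(V)$ is finite and $\E\log(1+|V|)<\infty$, then $H([V])+n\log\delta\to h(V)$ (R\'enyi, 1959). This follows by taking relative entropies with respect to a product Cauchy law and using data processing and lower semicontinuity. Thus
\[
H([x']\mid[x])+\log\delta\to h(x'\mid x)=h(S\mid x)+\log\eps .
\]
Subtract Eq.~(\ref{round}) with $r=1-\eps$ and $q=\eps$.

(c) Here $S=x'=f(x)$, so $T_\delta=H([f(x)]\mid[x])$. Apply Eq.~(\ref{round}) with $r=1$, $q=0$, and an independent dummy variable in place of $S$.
\end{proof}

Part (c) qualifies the reported vanishing of the transfer at synchronization. The transfer is exactly zero for unbinned variables, or if $S_t$ is replaced by the mean state $N^{-1}\sum_jx^j_t$. For the binned field of Eq.~(\ref{net}) it stays positive, although bounded.

Equation~(\ref{round}), whose proof does not depend on the origin of the grid, also corrects Conjecture C of Bian and Bollt (2025). For $q=0$ and $|F'|\ge1$, that conjecture predicts the limit $\E\log|F'|$. When the slope is irrational almost everywhere, the term $\E[1/(2|F'|)]$ must be added.

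\subsection{A solvable network}
Let $Y$ have density proportional to $(\sin(y/4)/y)^6$, and let $Z$ be an independent standard Gaussian variable. Let $\phi$ be the density of $Y+Z$ and $Q$ its quantile function. Then $\phi$ is even, has a finite fourth moment, and satisfies
\[
\phi(y)\asymp(1+|y|)^{-6},\qquad|\phi'|\le C\phi,\qquad\phi\le(2\pi)^{-1/2}.
\]
Its characteristic function $\hat\phi(\omega)$ is $e^{-\omega^2/2}$ times a sixfold convolution of the indicator of $[-\frac14,\frac14]$, normalized at $0$. Hence $0<\hat\phi(\omega)\le e^{-\omega^2/2}$ for $|\omega|<3/2$, and $\hat\phi(\omega)=0$ otherwise.

For $0\le v\le1$ define the analytic functions
\[
u_\pm(v)=\arccos\frac{v}{2\sin(\pi v/4)}\pm\frac{\pi v}{4}.
\]
They satisfy $u_-(0)=u_+(0)$, $u_-(1)=0$, $u_+(1)=\pi/2$, and
\begin{equation}\label{u}
u_+-u_-=\pi v/2,\qquad\sin u_+-\sin u_-=v .
\end{equation}
For $v>0$ we have $0\le u_-<u_+<\pi$, and the mean of the cosine over $[u_-,u_+]$ is $2/\pi$. Differentiation of Eq.~(\ref{u}) gives
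\[
u_\pm'=\frac{(\pi/2)\cos u_\mp-1}{\cos u_--\cos u_+},
\]
so $u_-'<0<u_+'$. At $v=0$ the derivatives are $\pm\pi/4$. Since $u_+'-u_-'=\pi/2$, we also have $|u_\pm'|<\pi/2$.

Let $U:\R\to[0,1]$ be the zigzag function of period $\pi$ defined by $U(\pi/2\pm u_+(v))=U(\pi/2\pm u_-(v))=v$. By Eq.~(\ref{u}), every bounded function $\psi$ satisfies
\begin{equation}\label{key}
\int_{\mathcal J}\psi(U(y))\,e^{iky}\,dy=\int_0^1\psi(v)\,dv\int_{\mathcal J}e^{iky}\,dy,\qquad k=0,\pm1,
\end{equation}
for $\mathcal J=(0,\pi)$ and for $\mathcal J=(\pi,2\pi)$. Our local map, with a constant $A>0$ to be fixed below, is
\begin{equation}\label{map}
f(y)=A\chi(y)+Q(U(y)),\qquad\chi(y)=\operatorname{sgn}\sin y .
\end{equation}
Its singular set is $\mathcal Z=\{U=0\}\cup\{U=1\}$. Each interval between consecutive singular points is mapped analytically and monotonically onto $\R$. We have $|f|\le Cd^{-1/5}$ and
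\[
3/2<\sqrt{8/\pi}\le|f'|\le Cd^{-6/5}.
\]
The map is thus expanding for every $A$, with no periodic windows. Since $f'$ is analytic and nonconstant on each branch, every nonzero multiple of it is irrational almost everywhere.

Put $\chi^i=\chi(x^i)$, $\xi^i=Q(U(x^i))$ and $\bchi=(\chi^1,\dots,\chi^N)$. A bar denotes an average over the elements, and $m=\bar\chi$. Then
\begin{equation}\label{lin}
S=Am+\bar\xi,\qquad X_{t+1}=L(A\bchi_t+\boldsymbol\xi_t),\qquad(Lk)_i=(1-\eps)k_i+\eps\bar k ,
\end{equation}
where $X_t$ is the state vector.

\begin{theorem}\label{t2}
Let $N\ge2$ and $\eps\le1/8$. The network of maps (\ref{map}) has a unique absolutely continuous invariant probability measure, and this measure gives the time averages for Lebesgue-almost every initial state. Under it:

(a) The $\xi^i$ are independent with density $\phi$, and are independent of $\bchi$. Moreover, $(\xi^2,\dots,\xi^N)$ is independent of $(x^1,\chi^2,\dots,\chi^N)$.

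(b) The sequence $\bchi_t$ is a Markov chain. Its stationary law $\Pi$ is invariant under permutations and under $\bchi\to-\bchi$.

(c) The density of $x^1$ modulo $2\pi$ is a trigonometric polynomial of degree at most one.
\end{theorem}

\begin{proof}
Call a law on $\R^N$ band-limited if its characteristic function vanishes whenever $\max_i|k_i|\ge2$. Modulo $2\pi$, such a law has a density of degree at most one in each variable. This gives (c). Applying Eq.~(\ref{key}) in each variable gives the first assertion of (a). For the second, apply the same argument in the variables $x^2,\dots,x^N$ to the law weighted by $e^{i\omega x^1}$, for each real $\omega$.

Suppose that $X_t$ is band-limited. Given $\bchi_t$, the characteristic function of $X_{t+1}$ has modulus $\prod_i\hat\phi((Lk)_i)$. If $|k_i|=\max_j|k_j|\ge2$, then $|(Lk)_i|\ge(1-2\eps)|k_i|\ge3/2$, and the product vanishes. So $X_{t+1}$ is band-limited given $\bchi_t$. By induction the same holds given the whole past of $\bchi$.

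Thus $\bchi_t$ is a Markov chain. Its transition probabilities are positive, because $\phi>0$ and $L$ is invertible, and they have the symmetries in (b). Let $\Pi$ be its unique stationary law. The law $\mu$ of $L(A\bchi+\boldsymbol\xi)$, with $\bchi\sim\Pi$ and independent $\xi^i\sim\phi$, is then band-limited and invariant, and has a positive density.

We prove ergodicity by the argument of R\'enyi (1957). Call a product of $N$ branch intervals a box. The network maps each box diffeomorphically onto $\R^N$. The inverse branches contract by a factor at most $4/5$, since $(7/8)(3/2)>5/4$. Their log-Jacobians are uniformly Lipschitz, since $|\phi'|\le C\phi$ and $u'_\pm$ do not vanish. Hence the $n$th iterate maps the cylinder $\{X_0\in B_0,\dots,X_n\in B_n\}$ onto the box $B_n$ with distortion bounded independently of $n$.

An invariant set of positive measure fills an arbitrarily large fraction of some cylinder, and therefore of some box. It is periodic, and there are finitely many boxes modulo $2\pi$. So it has full measure in one box, and hence in $\R^N$. Thus $\mu$ is ergodic and equivalent to Lebesgue measure, which proves the remaining claims.
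\end{proof}

All expectations below refer to this stationary state. The constants $c,C>0$ do not depend on $N$, $\delta$ or $\eps$.

\subsection{The mean field and its fluctuations}
Put $\kappa=\eps A$, $\vartheta=(1-\eps)A$, $a=(4/\pi)\hat\phi(1-\eps)$, and
\[
g(m)=-a\,[\,m\sin\vartheta\cos\kappa m+\cos\vartheta\sin\kappa m\,].
\]
The next lemma shows that $m=m_t$ and $m'=m_{t+1}$ are related by the map $-g$, with a noise of size $N^{-1/2}$.

\begin{lemma}\label{l1}
We have $m'=-g_N(m)+W/\sqrt N$, where $g_N=(1+O(1/N))\,g$. Conditionally on $\bchi$,
\begin{gather*}
\E W=0,\qquad\E W^4\le C,\qquad\E W^2=\sigma^2(m)+O(N^{-1/4}),\\
\big|\E e^{i\tau W}-e^{-\sigma^2(m)\tau^2/2}\big|\le C\tau^2(1+|\tau|)N^{-1/4}\qquad(\tau\in\R).
\end{gather*}
Here $\sigma^2\ge c$ is a Lipschitz function of $(m,\eps)$ that does not depend on $N$.
\end{lemma}

\begin{proof}
We condition on $\bchi$ throughout. If $y$ modulo $2\pi$ has a density of degree at most one, then $\E\chi(y)=(4/\pi)\E\sin y$. By Eq.~(\ref{lin}),
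\[
\E\chi(x^i_{t+1})=\tfrac4\pi\,\hat\phi(1-\eps+\eps/N)\,\hat\phi(\eps/N)^{N-1}\sin(\vartheta\chi^i+\kappa m).
\]
The prefactor is $a(1+O(1/N))$. Averaging over $i$ defines $g_N$ and gives $\E W=0$.

Write $\xi^i=Y^i+Z^i$, and let $Z^0$ be another independent standard Gaussian variable. Comparing the covariances of the Gaussian parts shows that $X_{t+1}$ has the law of $(y^i+\zeta)_i$, where
\[
y^i=\vartheta\chi^i+\kappa m+(1-\eps)(Y^i+Z^i),\qquad\zeta=\eps\bar Y+\sqrt{(2\eps-\eps^2)/N}\,Z^0 .
\]
We have $\|\zeta\|_4\le CN^{-1/2}$, and $\E\chi(y^i+u)=a\sin(\vartheta\chi^i+\kappa m+u)$ for constant $u$.

Given $Z^0$ and all the $Y^j$, the differences $\chi(y^i+\zeta)-\chi(y^i)$ are independent and bounded. Each is nonzero with probability $O(|\zeta|)$. Its mean is $\zeta\Gamma_i+O(\zeta^2)$, where $\Gamma_i$ is a bounded function of $Y^i$ with $\E\Gamma_i=a\cos(\vartheta\chi^i+\kappa m)$. The average of these expectations is
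\[
\Gamma=a\,[\cos\vartheta\cos\kappa m-m\sin\vartheta\sin\kappa m].
\]
After multiplication by $N^{-1/2}$, the sum of the centered differences has $L^2$ norm $O(N^{-1/4})$ and bounded $L^4$ norm. The sum of the conditional means has bounded $L^4$ norm and equals $\sqrt N\Gamma\zeta$ up to $O(N^{-1/2})$ in $L^2$. Hence $\E W^4\le C$ and $W=W_0+R$, where $\E R=0$, $\|R\|_2\le CN^{-1/4}$, and
\[
W_0=N^{-1/2}\sum_i\big[\chi(y^i)-\E\chi(y^i)+\eps\Gamma Y^i\big]+\Gamma\sqrt{2\eps-\eps^2}\,Z^0 .
\]
The terms of $W_0$ are independent, and its variance is
\begin{equation}\label{sigma}
\sigma^2(m)=\sum_\pm\frac{1\pm m}2\operatorname{Var}\big[\chi\big(\pm\vartheta+\kappa m+(1-\eps)(Y+Z)\big)+\eps\Gamma Y\big]+\Gamma^2(2\eps-\eps^2).
\end{equation}
Integration over $Z$ shows that this function is Lipschitz, and the variance due to $Z$ alone bounds it below. Finally, $\E R=0$ gives
\[
|\E e^{i\tau W}-\E e^{i\tau W_0}|\le\tau^2\big(\|W_0\|_2\|R\|_2+\|R\|_2^2\big).
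\]
Replacing the terms of $W_0$ one at a time by Gaussian variables costs at most $C|\tau|^3N^{-1/2}$.
\end{proof}

We now fix $A$. Let $a_0=(4/\pi)\hat\phi(1)$, so that $0<a_0<0.78$. Let $\kappa_1=1/a_0+1/2$ and $A=\kappa_1+(2n+1)\pi$, where $n$ is a fixed, sufficiently large integer. Write $g(m)/m=\lambda-\beta m^2+O(m^4)$.

\begin{lemma}\label{l2}
There is $\eps_c\in(0,1/8)$ at which $\lambda=1$, $\lambda'=d\lambda/d\eps>0$ and $\beta>0$. For $\eps\le\eps_c$ and $|m|\le1$ we have $|g(m)/m|<1$, except at $(\eps,m)=(\eps_c,0)$.
\end{lemma}

\begin{proof}
Let $0\le\kappa\le\kappa_1$ and $\alpha=\kappa_1-\kappa$. Then $g=a[m\sin\alpha\cos\kappa m+\cos\alpha\sin\kappa m]$, so
\[
\lambda=a(\sin\alpha+\kappa\cos\alpha),\qquad\beta=a\kappa^2(3\sin\alpha+\kappa\cos\alpha)/6 .
\]
First replace $a$ by $a_0$. If $\alpha\ge\pi/2$, then $\kappa<1/a_0-1$ and
\[
|g/m|^2\le a_0^2(1+\kappa^2)<a_0^2+(1-a_0)^2<1 .
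\]
If $0\le\alpha<\pi/2$, then $\beta>0$ and $|g/m|<\lambda$ for $m\ne0$. On this range $d\lambda/d\kappa=a_0\kappa\sin\alpha$, and $\lambda$ increases from $a_0<1$ to $a_0\kappa_1>1$. So $\lambda$ crosses $1$ once, with positive slope. As $n\to\infty$, the true $a$ tends to $a_0$ in $C^1$ as a function of $\kappa\in[0,\kappa_1]$, and $\kappa_1/A\to0$. The conclusions therefore persist for large $n$.
\end{proof}

By the implicit function theorem, for $\eps$ near $\eps_c$ the equation $g(m)/m=1$ has a small root $m^2=y_*$, with $y_*\sim\lambda'(\eps-\eps_c)/\beta$. Put $m_*=\sqrt{y_*}$ for $\eps>\eps_c$, and $m_*=0$ otherwise. From now on
\[
\eps\in\mathcal I=[\eps_0,\eps_c+\eta],
\]
where $\eps_0\in(0,\eps_c)$ is arbitrary and $\eta>0$ is small. Constants may depend on $A$ and $\mathcal I$. Define
\[
\Theta=|\eps-\eps_c|+N^{-1/2},\qquad w=(N\Theta)^{-1/2},\qquad\ell=\operatorname{dist}(m,\{0,\pm m_*\}).
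\]

\begin{lemma}\label{l3}
For $N\ge2$ and $\eps\in\mathcal I$,
\begin{gather}
\E m^2\le C\Theta,\qquad\E(g_N(m)-m)^2\le C\Theta/N,\qquad\E\ell^2\le Cw^2,\label{mom}\\
|\E e^{i\omega S}|\le\min\{1,\,C/(w|\omega|)\}\qquad(\omega\in\R),\label{four}\\
I(x;S)\le C\sqrt\Theta .\label{mi}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Moments.} Stationarity and Lemma~\ref{l1} give $\E[m^2-g(m)^2]=O(1/N)$. For $\eps\le\eps_c-\eta$ we have $|g|\le(1-c)|m|$, so $\E m^2\le C/N$ and Eq.~(\ref{mom}) follows.

Now let $|\eps-\eps_c|\le\eta$, and put $v=m^2-y_*$. On $[-1,1]$,
\[
g-m=-k_1mv,\qquad g^2-m^2=-k_2m^2v,\qquad(1-k_2m^2)^2\le1-cm^2,
\]
with functions $c\le k_1,k_2\le C$. Near $m=0$ these relations follow from $\beta>0$. Away from $0$ they follow from $|g/m|\le1-c$, the smallness of $y_*$, and the identity $1-k_2m^2=(g^2-y_*)/v$. Since $k_2m^2v\ge cm^4-Cy_*^2$, we obtain $\E m^4\le C\Theta^2$, and hence $\E m^2\le C\Theta$.

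By Lemma~\ref{l1}, $m'^2-y_*$ equals $v(1-k_2m^2)$ plus a term with conditional mean $O(1/N)$ and conditional mean square $O(m^2/N+N^{-2})$. Stationarity of $\E v^2$ therefore gives
\[
\E[m^2v^2]\le\frac CN\Big(\E|v|+\E m^2+\frac1N\Big)\le\frac{C\Theta}N .
\]
This proves the second bound. If $|\eps-\eps_c|\le N^{-1/2}$, then $\Theta\asymp w^2$ and the third bound follows from the first. Otherwise it follows from $|mv|\ge\ell|y_*|/2$ and $|y_*|\asymp\Theta$.

\emph{Characteristic function.} Put $\tau=\omega/\sqrt N$. The variables $-m'$ and $m$ have the same law, by Theorem~\ref{t2}(b). Lemma~\ref{l1} and Eq.~(\ref{mom}) give
\begin{align*}
\big(1-e^{-\sigma^2(0)\tau^2/2}\big)\,|\E e^{i\omega m}|
&\le|\omega|\,\E|g_N-m|+C\tau^2(1+|\tau|)\big(N^{-1/4}+\E|m|\big)\\
&\le C|\tau|(1+\tau^2)\sqrt\Theta .
\end{align*}
The first factor is at least $c\tau^2/(1+\tau^2)$. Thus $|\E e^{i\omega m}|\le C(1+\omega^2/N)^2/(w|\omega|)$. Now $S=Am+\bar\xi$ is a sum of independent terms, and $|\E e^{i\omega\bar\xi}|\le e^{-\omega^2/(2N)}$. The Gaussian factor absorbs the polynomial, which proves Eq.~(\ref{four}).

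\emph{Mutual information.} We use $I(x;S)\le I(x;m)+I(x;S\mid m)$. By Theorem~\ref{t2}(a), data processing and the Gaussian channel bound,
\[
I(x;S\mid m)=I\Big(\xi^1;\sum_j\xi^j\Big)\le I\Big(\xi^1;\xi^1+\sum_{j\ge2}Z^j\Big)\le\frac{\operatorname{Var}\xi^1}{2(N-1)} .
\]
Let $\rho$ be the density of $(1-\eps)(\pm A+Y+Z)$ with a fair independent sign. Its logarithm is Lipschitz. Relative entropy with respect to a product measure is superadditive, and the elements are exchangeable. Hence
\[
N\,I(x;m)\le\E\,D(P_{X|m}\|\rho^{\otimes N})=D(P_X\|\rho^{\otimes N})+H(m),\qquad H(m)\le\log(N+1).
\]
In law, $X^i=V^i+\eps S$, where $V=(1-\eps)(A\bchi+\boldsymbol\xi)$. We have $h(X)\ge h(V)$, because $\det L\ge(1-\eps)^N$. The Lipschitz property and data processing then give
\[
D(P_X\|\rho^{\otimes N})\le D(P_V\|\rho^{\otimes N})+CN\,\E|S|\le N\log2-H(\bchi)+CN\,\E|S| .
\]
Given $m$, the vector $\bchi$ is uniform on a set of size $\binom N{N(1+m)/2}\ge2^Ne^{-Nm^2}/(N+1)$. So $N\log2-H(\bchi)\le N\E m^2+\log(N+1)$. Altogether,
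\[
I(x;S)\le C\big(\E|S|+\E m^2+N^{-1}\log(N+1)\big)\le C\sqrt\Theta .\qedhere
\]
\end{proof}

\subsection{Complexity and information transfer across the transition}
From here on $\lambda'$, $\beta$ and $\sigma=\sigma(0)$ are evaluated at $\eps_c$. Define the scaling variable and the scaling function
\[
s=\sqrt{\frac2\beta}\,\frac{\lambda'}\sigma\,\sqrt N\,(\eps-\eps_c),\qquad
\mathcal H(s)=-\int\nu_s\log\nu_s\,dy,\qquad\nu_s(y)\propto e^{sy^2/2-y^4/4},
\]
where $\nu_s$ is a probability density. Also put
\[
z_0=\Big(\frac{\sigma^2}{2\beta}\Big)^{1/4},\qquad\bar\Psi(\eps)=\frac1\pi\int_0^\pi\Psi\big((1-\eps)|f'(y)|,\eps\big)\,dy .
\]

\begin{theorem}\label{t3}
The stationary state of the solvable network has the following properties for $\eps\in\mathcal I$.

(a) \emph{Mean field.} Fix $\eps$ and let $N\to\infty$. If $\eps\le\eps_c$, then $S_t\to0$ in probability. If $\eps>\eps_c$, then $(S_t,S_{t+1})$ converges in law to $\pm Am_*(1,-1)$, with equal probabilities.

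(b) \emph{Complexity.} Fix also $\delta$. Then $\mathcal C_\delta\to0$ if $\eps\le\eps_c$, and $\mathcal C_\delta\to\frac12\log2$ if $Am_*>\delta/2$ and $Am_*$ is not a bin edge. In contrast, $\mathcal C_\delta\asymp(\delta/w)\log(w/\delta)$ uniformly when $\delta\le cw$.

(c) \emph{Information transfer and mutual information.} Uniformly in $N\ge2$, $0<\delta\le1$ and $\eps\in\mathcal I$, we have $M_\delta\le C\sqrt\Theta$ and
\begin{equation}\label{main}
T_\delta=\log\left(1+\frac1{\delta\,\big(N|\eps-\eps_c|+\sqrt N\big)^{1/2}}\right)+O(1).
\end{equation}

(d) \emph{Shape of the peak.} The limit $\mathcal T_N(\eps)=\lim_{\delta\to0}(T_\delta+\log\delta)$ exists. As $N\to\infty$, uniformly for bounded $s$,
\begin{equation}\label{scal}
\mathcal T_N(\eps)=-\tfrac14\log N+\mathcal H(s)+\log(\eps_cAz_0)-\bar\Psi(\eps_c)+o(1).
\end{equation}
The function $\mathcal H$ has exactly one critical point $s_*$, which is its maximum, and $s_*>0$. Any couplings $\eps_N$ that maximize $\mathcal T_N$ on $\mathcal I$ to within $o(1)$ satisfy
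\[
\eps_N=\eps_c+\sqrt{\frac\beta2}\,\frac\sigma{\lambda'}\,\frac{s_*+o(1)}{\sqrt N}.
\]
\end{theorem}

\begin{proof}
(a) By Eq.~(\ref{mom}), $\ell\to0$ in probability, and also $\bar\xi\to0$. This settles $\eps\le\eps_c$. For $\eps>\eps_c$ we have $\lambda>1$, and we must exclude mass near $m=0$.

The laws of $\sqrt Nm$, restricted to $|m|<m_*/2$, are tight by Eq.~(\ref{mom}). The probability of entering or leaving this set in one step tends to zero, because $0$ and $\pm m_*$ are fixed points of $g$. By Lemma~\ref{l1}, every limit measure $\nu$ satisfies $\hat\nu(\tau)=\hat\nu(\lambda\tau)e^{-\sigma^2(0)\tau^2/2}$, with $\sigma^2(0)$ taken at the given coupling. Iteration gives $\hat\nu(\tau)=0$ for $\tau\ne0$, so $\nu=0$. Hence $|m|\to m_*$ and $m'+m\to0$. Symmetry gives the equal probabilities.

(b) The limits at fixed $\delta$ follow from (a), since $\E S^2$ is bounded. For the last assertion, note that Eq.~(\ref{four}) and Plancherel's theorem bound the squared $L^2$ norm of the density of $S$ by $C/w$. Therefore
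\begin{equation}\label{coll}
e^{-H([S])}\le\sum_kp_k^2\le C\delta/w .
\end{equation}
In the other direction, let $m^\circ$ be the point of $\{0,\pm m_*\}$ nearest to $m$, and put $J=[S]-[Am^\circ]$. By Eq.~(\ref{mom}), $\E|J|\le1+Cw/\delta$. Comparison with a two-sided geometric law gives $H(J)\le\log(1+\E|J|)+C$, and $H([S])\le\log3+H(J)$. Together with Eq.~(\ref{coll}) and $H\ge0$, this proves
\begin{equation}\label{HS}
H([S])=\log(1+w/\delta)+O(1).
\end{equation}
Equations~(\ref{coll}) and (\ref{HS}) give the estimate of $\mathcal C_\delta$.

(c) Data processing and Eq.~(\ref{mi}) bound $M_\delta$. By Theorem~\ref{t2}(c), the density of $x$ modulo $2\pi$ is uniformly bounded, so $\Lambda\le C$. Theorem~\ref{t1}(a) and Eq.~(\ref{HS}) now give Eq.~(\ref{main}).

(d) The pair $(x,S)$ has finite variance. The density of $x$ and the conditional density of $S$ given $x$ are bounded, by Theorem~\ref{t2}(a) and the Gaussian part of $\phi$. So Theorem~\ref{t1}(b) applies. Since $|f'|$ has period $\pi$, the first harmonic in Theorem~\ref{t2}(c) does not contribute to $\E\Psi$. Thus
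\begin{equation}\label{TN}
\mathcal T_N(\eps)=h(S)-I(x;S)+\log\eps-\bar\Psi(\eps).
\end{equation}
Let $\sqrt N(\eps-\eps_c)\to u\in\R$. Then $I(x;S)\to0$ by Eq.~(\ref{mi}), and $\bar\Psi$ is continuous. It remains to find $h(S)$.

The variables $z=N^{1/4}m$ and $z'=-N^{1/4}m'$ have the same law, with bounded second moments, and
\[
z'-z=N^{1/4}(g_N-m)-N^{-1/4}W .
\]
Take a smooth, compactly supported $\psi$, and expand $\sqrt N\,\E[\psi(z')-\psi(z)]=0$ to second order. On the support of $\psi$, we have $N^{3/4}(g_N-m)=\lambda'uz-\beta z^3+o(1)$. By Eq.~(\ref{mom}), $\E(g_N-m)^2=O(N^{-3/2})$. Hence $N\E(g_N-m)^2\to0$, and the remainder is at most
\[
C\sqrt N\,\E|z'-z|^3\le C\big(N^{5/4}\,\E(g_N-m)^2+N^{-1/4}\big)\to0 .
\]
Every limit law $\nu$ of $z$ therefore solves
\[
\tfrac12\sigma^2\nu''=\big((\lambda'uz-\beta z^3)\,\nu\big)'
\]
in the sense of distributions. Since $\nu$ is even, the first constant of integration vanishes. So $\nu\propto\exp[(\lambda'uz^2-\beta z^4/2)/\sigma^2]$, which means that $z/z_0$ has the limiting density $\nu_s$. The same holds for $N^{1/4}S/(Az_0)$.

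By Eq.~(\ref{four}), the characteristic functions of $N^{1/4}S$ are bounded by $\min\{1,C/|\omega|\}$. Their densities $p$ therefore converge in $L^2$. We have
\[
-|y|p-e^{-|y|}\le p\log p\le2p^{3/2},
\]
so the bounded $L^2$ norms and second moments make $p\log p$ uniformly integrable, with uniformly small tails. Hence
\[
h(S)=-\tfrac14\log N+\log(Az_0)+\mathcal H(s)+o(1).
\]
This holds along every convergent sequence of values of $s$, which proves Eq.~(\ref{scal}).

Letting $\delta\to0$ in Eq.~(\ref{main}) gives
\[
\mathcal T_N=-\tfrac14\log N-\tfrac12\log(1+|s|)+O(1)
\]
on all of $\mathcal I$. Thus near-maximizers have bounded $s$, and $\mathcal H(s)\to-\infty$ as $|s|\to\infty$.

Let $b(s)=\int y^2\nu_s\,dy$. Integration by parts gives $\int y^4\nu_s\,dy=1+sb$. It follows that
\[
b'=\tfrac12\operatorname{Var}(y^2)=\tfrac12(1+sb-b^2)>0,\qquad4\mathcal H'=b-sb' .
\]
So $\mathcal H'>0$ for $s\le0$. At a critical point, $s>0$ and $b'=b/s$. If $b\ge s$ there, we would have both $b'\ge1$ and $b'\le1/2$. Hence $b'<1$, and
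\[
4\mathcal H''=-sb''=-sb(1-b')<0 .
\]
Every critical point is thus a strict maximum, and there is exactly one. The location of $\eps_N$ follows from Eq.~(\ref{scal}).
\end{proof}

\section{Conclusions}
For general local maps, the top-down information transfer is the entropy of the mean field that a single element does not already share, up to a bounded term. In the solvable network the shared part is bounded. The transfer then counts, on a logarithmic scale, the bins covered by the fluctuations of the mean field.

Equation~(\ref{main}) proves, for this network, that the transfer is larger at the onset of nontrivial collective behavior than on either side of it, and shows when this can be seen. For $\delta\le N^{-1/2}$, the transfer grows as $-\frac12\log|\eps-\eps_c|$ until it saturates in a window of width $N^{-1/2}$. The peak exceeds the value at any other fixed coupling in $\mathcal I$ by $\frac14\log N+O(1)$. For $\delta\ge N^{-1/4}$ the transfer stays bounded across the transition. In the fine-bin limit, the growth gives advance warning of the onset, but the maximum comes just after it.

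The association between complexity and collective order depends on the resolution. With fixed bins, the complexity of a large network tends to zero in the turbulent state and to $\frac12\log2$ in a resolved period-two state. With bins much finer than $N^{-1/2}$, it has a dip at the onset.

Theorem~\ref{t1} applies to the singular maps $b-|y|^z$ in any state that satisfies its hypotheses. Theorem~\ref{t3} is proved only for the maps of Eq.~(\ref{map}), up to and slightly beyond their first collective bifurcation. We have not proved the same law for $b-|y|^z$, and we have not located the maximum observed before synchronization.

\section*{References}
\begin{description}

\item Bardet, J.-B. and Keller, G. 2006. Phase transitions in a piecewise expanding coupled map lattice with linear nearest neighbour coupling. \textit{Nonlinearity} \textbf{19}: 2193--2210.

\item Bardet, J.-B., Keller, G. and Zweim\"uller, R. 2009. Stochastically stable globally coupled maps with bistable thermodynamic limit. \textit{Commun. Math. Phys.} \textbf{292}: 237--270.

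\item Barnett, L., Lizier, J. T., Harr\'e, M., Seth, A. K. and Bossomaier, T. 2013. Information flow in a kinetic Ising model peaks in the disordered phase. \textit{Phys. Rev. Lett.} \textbf{111}: 177203.

\item Bian, Z. and Bollt, E. M. 2025. The problem of infinite information flow. arXiv:2503.20035.

\item Chat\'e, H. and Manneville, P. 1992. Emergence of effective low-dimensional dynamics in the macroscopic behaviour of coupled map lattices. \textit{Europhys. Lett.} \textbf{17}: 291--296.

\item Cheng, R. 2026. Propagation of chaos and Gaussian fluctuations for mean-field coupled maps. arXiv:2608.25772.

\item Cisneros, L., Jim\'enez, J., Cosenza, M. G. and Parravano, A. 2002. Information transfer and nontrivial collective behavior in chaotic coupled map networks. \textit{Phys. Rev. E} \textbf{65}: 045204(R).

\item Cover, T. M. and Thomas, J. A. 2006. \textit{Elements of Information Theory}, 2nd ed., Wiley, Hoboken.

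\item Dawson, D. A. 1983. Critical dynamics and fluctuations for a mean-field model of cooperative behavior. \textit{J. Stat. Phys.} \textbf{31}: 29--85.

\item Ellis, R. S. and Newman, C. M. 1978. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{44}: 117--139.

\item Escalona-Mor\'an, M., Paredes, G. and Cosenza, M. G. 2010. Complexity, information transfer and collective behavior in chaotic dynamical networks. arXiv:1010.4810.

\item Gielis, G. and MacKay, R. S. 2000. Coupled map lattices with phase transition. \textit{Nonlinearity} \textbf{13}: 867--888.

\item Just, W. 1998. Analytical approach for piecewise linear coupled map lattices. \textit{J. Stat. Phys.} \textbf{90}: 727--748.

\item Kaneko, K. 1990. Clustering, coding, switching, hierarchical ordering, and control in a network of chaotic elements. \textit{Physica D} \textbf{41}: 137--172.

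\item L\'opez-Ruiz, R., Mancini, H. L. and Calbet, X. 1995. A statistical measure of complexity. \textit{Phys. Lett. A} \textbf{209}: 321--326.

\item Matsumoto, K. and Sasa, S. 2026. Singularity of information flow at the Hopf bifurcation point. arXiv:2603.02632.

\item Noble, A. E., Karimeddiny, S., Hastings, A. and Machta, J. 2017. Critical fluctuations of noisy period-doubling maps. \textit{Eur. Phys. J. B} \textbf{90}: 7.

\item Paredes, G., Alvarez-Llamoza, O. and Cosenza, M. G. 2013. Global interactions, information flow, and chaos synchronization. \textit{Phys. Rev. E} \textbf{88}: 042920.

\item R\'enyi, A. 1957. Representations for real numbers and their ergodic properties. \textit{Acta Math. Acad. Sci. Hungar.} \textbf{8}: 477--493.

\item R\'enyi, A. 1959. On the dimension and entropy of probability distributions. \textit{Acta Math. Acad. Sci. Hungar.} \textbf{10}: 193--215.

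\item Schreiber, T. 2000. Measuring information transfer. \textit{Phys. Rev. Lett.} \textbf{85}: 461--464.

\item Vannitsem, S., Pires, C. A. and Liang, X. S. 2026. Information transfer as a new indicator of approaching local bifurcations: saddle-node, pitchfork and Hopf bifurcations. arXiv:2610.17529.

\item Walker, S. I., Cisneros, L. and Davies, P. C. W. 2012. Evolutionary transitions and top-down causation. arXiv:1207.4808.

\item Widrow, B. 1956. A study of rough amplitude quantization by means of Nyquist sampling theory. \textit{IRE Trans. Circuit Theory} \textbf{3}: 266--276.

\item Wilms, J., Vidal, J., Verstraete, F. and Dusuel, S. 2012. Finite-temperature mutual information in a simple phase transition. \textit{J. Stat. Mech.} P01023.

\end{description}

\end{document}
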